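# Von Neumann's inequality does not characterize operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture that every unital Banach algebra satisfying von Neumann's inequality is an operator algebra. The conjecture fails even up to isomorphism, and even if the inequality is assumed in any fixed finite number of variables. We also prove that $B(X)$ has an equivalent unital algebra norm satisfying von Neumann's inequality if and only if $X$ is a UMD space. In both constructions the algebraic numerical range can be made a $(2+\eta)$-spectral set for every element.

## 1. Introduction

All spaces and algebras are complex, and $\mathbb D$ is the open unit disc. A *unital algebra norm* is a submultiplicative norm with $\|1\|=1$. An *operator algebra* is a Banach algebra isometrically isomorphic to a closed subalgebra of $B(H)$, with $H$ a Hilbert space. A unital Banach algebra satisfies $(\mathrm{vN}_d)$ if
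$$\|f(a_1,\dots,a_d)\|\le \sup_{\mathbb D^d}|f|$$
for all polynomials $f$ and all commuting $a_1,\dots,a_d$ of norm at most one.

By von Neumann's theorem, unital operator algebras satisfy $(\mathrm{vN}_1)$. We consider the converse.

> **Problem.** Is every unital Banach algebra satisfying $(\mathrm{vN}_1)$ an operator algebra?

Paulsen and Solazzo [PS] record the conjecture that the answer is yes, and leave it open for the pointwise algebras $\mathbb C^k$, $k\ge3$. Badea, Crouzeix and Klaja [BCK, §3] also state the problem as open.

### Previous results

To my knowledge, the best previous results are these.

* Dixon [Di] gave a counterexample to the *non-unital* variant, in which only polynomials with $f(0)=0$ are tested. Paulsen, Popescu and Singh [PPS] showed that every Banach algebra can be renormed to satisfy that weaker inequality.
* The answer is yes in dimension two [NY], [PS].
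* A commutative algebra satisfying $(\mathrm{vN}_d)$ for *all* $d$ is a quotient of a uniform algebra, and hence an operator algebra (Craw, Davie and Cole; see [Da], [PS]).
* With its operator norm, $B(X)$ satisfies $(\mathrm{vN}_1)$ only if $X$ is a Hilbert space (Foiaş [F]).

Our starting point is the work of Blazhko, Homza, Schwenninger, de Vries and Wojtylak [BHSVW] on the algebraic numerical range
$$V(a)=\{\psi(a):\psi\in\mathcal A^*,\ \|\psi\|=\psi(1)=1\}.$$
They study the least constant $\Psi$ such that $\|f(a)\|\le\Psi\sup_{V(a)}|f|$ for all $a\in\mathcal A$ and all polynomials $f$. For operator algebras, $\Psi\le2$ by the solution of Crouzeix's conjecture [J], [LS]. By applying Rudin–Shapiro polynomials to the shift, they show that $\Psi=\infty$ for $B(\ell^p)$, $p\ne2$. The questions posed in [BHSVW], which are different from the problem above, were answered by Kania [K].

We use their Rudin–Shapiro test in a quadratic form that survives every renorming. We then construct renormings that restore von Neumann's inequality.

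### New results

**Theorem A.** Let $\mathcal A$ be a commutative Banach algebra with an identity, not necessarily of norm one. Suppose that for some $\kappa>0$
$$\Big\|\frac{x+y}2\Big\|\le1-\kappa\|x-y\|^2\qquad(\|x\|,\|y\|\le1).\tag{1}$$
Then for every $d\ge1$ and $\eta>0$, $\mathcal A$ has an equivalent unital algebra norm satisfying $(\mathrm{vN}_d)$ and $\Psi\le2+\eta$.

In particular, such norms exist on the semisimple, singly generated algebra
$$\mathcal W=\Big\{\sum_{n\ge0}a_nz^n:\ \sum_{n\ge0}|a_n|^{8/7}(n+1)^{2/7}<\infty\Big\},$$
and $\mathcal W$ is not isomorphic to any operator algebra.

So the answer to the problem is no. Moreover, "all $d$" in the Craw–Davie–Cole theorem cannot be replaced by any fixed $d$.

**Theorem B.** Let $X\ne0$ be a Banach space. Then $B(X)$ has an equivalent unital algebra norm satisfying $(\mathrm{vN}_1)$ if and only if $X$ is a UMD space. In that case, for every $\eta>0$, the norm can be chosen with $\Psi\le2+\eta$.

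**Corollary C.**

1. For $1<p<\infty$, $p\neq2$, both $B(\ell^p)$ and the closed unital algebra generated by the shift on $\ell^p$ have equivalent unital algebra norms satisfying $(\mathrm{vN}_1)$. Neither is isomorphic to an operator algebra.
2. Let $0<\gamma<1/2$ and $k\ge2$. The pointwise algebra $\mathbb C^k$ has a unital algebra norm satisfying $(\mathrm{vN}_1)$ such that every injective homomorphism $\pi:\mathbb C^k\to B(H)$ has $\|\pi\|^2\|\pi^{-1}\|\ge c_\gamma k^\gamma$. Here $c_\gamma>0$ depends only on $\gamma$.

Part 2 answers the finite-dimensional question of [PS] for all large $k$. We do not determine the smallest such $k$.

## 2. The Rudin–Shapiro obstruction

Let $N$ be a power of two. The Rudin–Shapiro polynomial $r(z)=\sum_{n<2N}r_nz^n$ has $r_n=\pm1$ and $|r|\le2\sqrt N$ on the unit circle [R]. Put
$$R_N(z)=\sum_{j,k=0}^{N-1}r_{j+k}z^{j+k}.$$
For $0\le n<N$, the coefficient of $z^n$ in $R_N$ has modulus $n+1$.

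**Lemma 1.** Let $\pi:\mathcal A\to B(H)$ be a bounded homomorphism that is bounded below. Then for every $a\in\mathcal A$,
$$\|R_N(a)\|\le 2\sqrt N\,\|\pi\|^2\|\pi^{-1}\|\sum_{j<N}\|a^j\|^2 .$$

*Proof.* The Hankel matrix $\Gamma=(r_{j+k})_{j,k<N}$ has norm at most $\sup_{|z|=1}|r|\le2\sqrt N$. The operator $\pi(R_N(a))$ is the product of the row $(\pi(a^j))_j$, the matrix $\Gamma\otimes I_H$, and the column $(\pi(a^k))_k$. The row and the column each have norm at most $\|\pi\|(\sum_j\|a^j\|^2)^{1/2}$. ∎

These Hankel matrices were used in a similar way for weighted $\ell^1$-algebras in [GLSS].

## 3. Möbius-invariant balls

For $\lambda\in\mathbb D$ let $\varphi_\lambda(z)=(z+\lambda)/(1+\bar\lambda z)$. Our unit balls will be Möbius orbits of small sets. Such orbits were considered in $\mathbb C^k$ in [PS, §2], where it is shown that they need not be convex. The next lemma reduces our task to proving convexity and closure under products.

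**Lemma 2.** Let $\mathcal A$ be a Banach algebra with identity, and let $0<\varepsilon\le\varepsilon'\le1/10$. Let $K\subset\mathcal A$ be invariant under multiplication by unimodular scalars, with
$$\{\|x\|\le\varepsilon\}\subset K\subset\{\|x\|\le\varepsilon'\}.$$
Suppose that
$$\mathfrak B=\{\varphi_\lambda(x):\lambda\in\mathbb D,\ x\in K\}$$
is convex and closed under products. Then its Minkowski functional $\|\cdot\|_*$ is an equivalent unital algebra norm satisfying $(\mathrm{vN}_1)$. For this norm,
$$\Psi\le M:=\frac{1+\varepsilon}{\varepsilon(R-1)},\qquad\text{where } R=\frac{1-\varepsilon'}{2\varepsilon'}-2 .$$
In particular, $M\to2$ if $\varepsilon\to0$ and $\varepsilon'/\varepsilon\to1$.

*Proof.* We have $\varphi_\lambda(x)=\lambda+(1-|\lambda|^2)y$, where $y=x(1+\bar\lambda x)^{-1}$ and $x=y(1-\bar\lambda y)^{-1}$. Hence, with $\lambda$ ranging over $\mathbb D$,
$$\Big\{\lambda+(1-|\lambda|^2)y:\|y\|\le\tfrac{\varepsilon}{1+\varepsilon}\Big\}\subset\mathfrak B\subset\Big\{\lambda+(1-|\lambda|^2)y:\|y\|\le\tfrac{\varepsilon'}{1-\varepsilon'}\Big\}.\tag{2}$$
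Every automorphism of $\mathbb D$ has the form $z\mapsto\varphi_\nu(\omega z)$ with $|\omega|=1$. So $\mathfrak B$ is invariant under all automorphisms, including rotations.

Thus $\mathfrak B$ is a bounded, absolutely convex neighbourhood of $0$ that is closed under products, and $\|\cdot\|_*$ is an equivalent algebra norm. Since $\mathbb D1\subset\mathfrak B$, we have $\|1\|_*=1$.

*Von Neumann's inequality.* Let $a\in\mathfrak B$. Its spectrum lies in $\mathbb D$, and $\|B(a)\|_*\le1$ for every finite Blaschke product $B$. By Carathéodory's theorem, any polynomial $f$ with $\sup_{\mathbb D}|f|\le1$ is a locally uniform limit of finite Blaschke products. Hence $\|f(a)\|_*\le1$. If only $\|a\|_*\le1$, apply this to $ta$ and let $t\uparrow1$.

*The numerical range.* Scalars are trivial, so let $a$ be non-scalar. After an affine change of $a$, we may assume $\|a\|=\operatorname{dist}(a,\mathbb C1)=1$. Then $|t|\le\|s1+ta\|$ and $|s|\le2\|s1+ta\|$ for all $s,t\in\mathbb C$.

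Given $|\zeta|\le R$, the Hahn–Banach theorem therefore gives a functional $\psi$ with $\psi(1)=1$, $\psi(a)=\zeta$, and norm at most $R+2$ for the original norm. By (2),
$$|\psi(\varphi_\lambda(x))|\le|\lambda|+\tfrac12(1-|\lambda|^2)\le1\qquad(x\in K).$$
So the numerical range $V(a)$ for $\|\cdot\|_*$ contains $R\overline{\mathbb D}$.

Recall Wiener's inequality: if $\sum c_nz^n$ is bounded by one on $\mathbb D$, then
$$|c_n|\le1-|c_0|^2\qquad(n\ge1).\tag{3}$$
If $|f|\le1$ on $V(a)$, it gives $\|f(a)-f(0)\|\le(1-|f(0)|^2)/(R-1)$. Since $M>1$, the first inclusion in (2), with $\lambda=f(0)/M$, shows that $f(a)/M\in\mathfrak B$. ∎

The number $2$ cannot be lowered in Theorem B when $\dim X\ge2$. Indeed, suppose $(\mathrm{vN}_1)$ holds, $a^2=0$ and $\|a\|_*=1$. Then $\varphi_t(\omega a)=t+(1-t^2)\omega a$ is a contraction for $0<t<1$ and $|\omega|=1$. Letting $t\uparrow1$ gives $V(a)\subset\frac12\overline{\mathbb D}$, so $\Psi\ge2$.

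## 4. Proof of Theorem A

We may assume $d\ge2$.

**Lemma 3.** Let $P(w)=\sum_\alpha P_\alpha w^\alpha$ be a polynomial in $w_2,\dots,w_d$ of degree at most $n\ge1$ in each variable. For $r_2,\dots,r_d\in[0,2]$,
$$\sum_\alpha|P_\alpha|r^\alpha\le11^{nd}\max\{|P(w)|:\ |1+w_j|=1,\ |w_j|\le r_j\text{ for all }j\}.$$

*Proof.* Variables with $r_j=0$ can be set equal to zero and discarded. For one variable with $r>0$, choose points $\zeta_0,\dots,\zeta_n$ on the circle $|1+\zeta|=1$ with $|\zeta_i|=ir/n$. Then $|\zeta_i-\zeta_k|\ge|i-k|r/n$.

The norm $\sum c_mw^m\mapsto\sum|c_m|r^m$ is submultiplicative. In this norm, the Lagrange polynomial $\prod_{k\ne i}(w-\zeta_k)/(\zeta_i-\zeta_k)$ therefore has size at most $(2n)^n/(i!(n-i)!)$. These bounds sum to $(4n)^n/n!\le(4e)^n\le11^n$. Now apply Lagrange interpolation in each variable. ∎

For $\|x_j\|<1$, evaluation of Taylor series at $x=(x_1,\dots,x_d)$ is a unital homomorphism from the holomorphic functions on $\mathbb D^d$ into $\mathcal A$.

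**Lemma 4.** Assume (1). For all sufficiently small $\varepsilon>0$, depending only on $d$ and $\kappa$, the following holds. If $F:\mathbb D^d\to\mathbb D$ is holomorphic, $F(0)=0$, and $\|x_j\|\le\varepsilon$ for all $j$, then $\|F(x)\|\le\varepsilon$.

*Proof.* Write $x_j=\varepsilon y_j$ and $F=\sum_{n\ge1}F_n$, with $F_n$ homogeneous of degree $n$. After rotating and permuting the variables, we may assume $F_1(z)=\sum c_jz_j$ with $c_1\ge c_j\ge0$. By the Schwarz lemma, $\ell:=1-\sum c_j\ge0$. Put
$$r_j=\|y_j-y_1\|,\qquad \Delta=1-\|F_1(y)\|.$$

For each $j\ge2$,
$$F_1(y)=c_j(y_1+y_j)+(c_1-c_j)y_1+\sum_{i\ne1,j}c_iy_i .$$
So (1) gives $\Delta\ge\ell+2\kappa c_jr_j^2$. Consequently
$$2\ell+\sum_{j\ge2}c_jr_j^2\le(2+d/\kappa)\Delta.\tag{4}$$

We now bound the higher terms by the same quantity $\Delta$. Let $n\ge2$, and let $z=(1,1+w_2,\dots,1+w_d)$ lie on the torus. The function $\zeta\mapsto F(\zeta z)/\zeta$ is bounded by one on $\mathbb D$. By (3),
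$$|F_n(z)|\le1-|F_1(z)|^2\le2(1-\operatorname{Re}F_1(z))=2\ell+\sum_{j\ge2}c_j|w_j|^2 .\tag{5}$$
Write $F_n(1,1+w_2,\dots,1+w_d)=\sum P_\alpha w^\alpha$. By homogeneity and commutativity,
$$F_n(y)=\sum_\alpha P_\alpha\,y_1^{\,n-|\alpha|}\prod_{j\ge2}(y_j-y_1)^{\alpha_j}.$$
Lemma 3, (5) and (4) give $\|F_n(y)\|\le\sum|P_\alpha|r^\alpha\le11^{nd}(2+d/\kappa)\Delta$. Therefore
$$\frac{\|F(x)\|}{\varepsilon}\le1-\Delta+\Delta\,(2+d/\kappa)\sum_{n\ge2}11^{nd}\varepsilon^{n-1}.$$
This is at most $1$ when $\varepsilon$ is small in terms of $d$ and $\kappa$. ∎

**The renorming.** Take $\varepsilon\le1/10$ as in Lemma 4. Let $K$ be the closed $\varepsilon$-ball, and define $\mathfrak B$ as in Lemma 2.

Let $f$ be a polynomial with $f(\mathbb D^d)\subset\mathbb D$, and let $a_j=\varphi_{\lambda_j}(x_j)$ with $x_j\in K$. Put $\nu=f(\lambda_1,\dots,\lambda_d)$ and
$$F(z)=\varphi_{-\nu}\big(f(\varphi_{\lambda_1}(z_1),\dots,\varphi_{\lambda_d}(z_d))\big).$$
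Lemma 4 gives $F(x)\in K$, so
$$f(a_1,\dots,a_d)=\varphi_\nu(F(x))\in\mathfrak B.\tag{6}$$
The choices $f=tz_1+(1-t)z_2$ and $f=z_1z_2$ show that $\mathfrak B$ is convex and closed under products. Lemma 2 applies with $\varepsilon'=\varepsilon$, and gives $\Psi\le2+\eta$ for small $\varepsilon$.

If $\|a_j\|_*\le1$ and $\sup_{\mathbb D^d}|f|\le1$, apply (6) to $tf$ and $ta_j$, and let $t\uparrow1$. This proves $(\mathrm{vN}_d)$.

**The example.** Put $p=8/7$ and $\|a\|_{\mathcal W}=\|((n+1)^{1/4}a_n)_n\|_p$. Hölder's inequality gives
$$\sum|a_n|\le(\pi^2/6)^{1/8}\|a\|_{\mathcal W}\le2\|a\|_{\mathcal W}.$$
Since $(j+k+1)^{1/4}\le(j+1)^{1/4}+(k+1)^{1/4}$, Young's convolution inequality gives $\|ab\|_{\mathcal W}\le4\|a\|_{\mathcal W}\|b\|_{\mathcal W}$.

With the norm $4\|\cdot\|_{\mathcal W}$, then, $\mathcal W$ is a Banach algebra of functions on $\overline{\mathbb D}$. It is semisimple and generated by $z$. As a Banach space it is isometric to $\ell^p$, so it satisfies (1) with $\kappa=(p-1)/8$ [BCL].

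Finally, for absolute constants $c,C>0$,
$$\|R_N\|_{\mathcal W}\ge\Big(\sum_{n=1}^Nn^{5p/4}\Big)^{1/p}\ge cN^{17/8},\qquad \sqrt N\sum_{j<N}\|z^j\|_{\mathcal W}^2\le CN^2 .$$
By Lemma 1, $\mathcal W$ is not isomorphic to an operator algebra. This proves Theorem A. ∎

## 5. Theorem B: the UMD property is sufficient

The operator norm is not uniformly convex, so Lemma 4 is unavailable. Instead we close a small ball under the operations required by Lemma 2, and use martingale estimates to show that it stays small.

### 5.1. A martingale estimate

Write $\|\cdot\|_2$ for the norm of $L^2(\Omega;X)$, and $\mathbb E_n$ for the conditional expectations of a filtration. For a finite sequence in $L^2(\Omega;X)$, put
$$\|(Z_n)\|_{\rm rad}=\Big(\mathbb E_\theta\Big\|\sum_n\theta_nZ_n\Big\|_2^2\Big)^{1/2},$$
where the $\theta_n$ are independent uniform signs.

The space $X$ is UMD if there is $\beta$ such that
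$$\Big\|\sum\theta_nd_n\Big\|_2\le\beta\Big\|\sum d_n\Big\|_2\tag{7}$$
for all finite martingale difference sequences and all signs. We use the following standard facts [HNVW, Chapter 4].

* It suffices to test (7) on dyadic martingales.
* Duals of UMD spaces are UMD, and $\ell^p$ is UMD for $1<p<\infty$.
* UMD spaces satisfy the Bourgain–Stein inequality: for a suitable $\beta$,
$$\|(\mathbb E_nZ_n)\|_{\rm rad}\le\beta\|(Z_n)\|_{\rm rad}.\tag{8}$$

In this section $X$ is UMD, and $\beta\ge1$ is fixed so that (7) and (8) hold in both $X$ and $X^*$.

**Lemma 5.** On a finite filtered probability space, let $\rho_n,\tau_n\ge0$ be adapted, with $\rho_n^2+\tau_n^2\le1$ for $1\le n\le N$. Let $(G_n)_{n=0}^N$ be adapted, with values in $X$ or in $X^*$, and suppose $G_{n-1}=\mathbb E_{n-1}(\rho_nG_n)$. Put
$$D^0_nG=\tau_nG_n,\qquad D^1_nG=G_n-\mathbb E_{n-1}G_n\qquad(1\le n\le N).$$
Then
$$\|G_0\|_2\le\|G_N\|_2,\qquad\|(D_n^0G)\|_{\rm rad}\le\beta\|G_N\|_2,\qquad\|(D_n^1G)\|_{\rm rad}\le4\beta\|G_N\|_2 .$$

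*Proof.* Let $W_n=\rho_{n+1}\cdots\rho_N$, with $W_N=1$. Then $0\le W_0\le\dots\le W_N=1$ and $G_n=\mathbb E_n(W_nG_N)$. This gives the first bound.

Pointwise, $\sum\tau_n^2W_n^2\le\sum(W_n^2-W_{n-1}^2)\le1$. Since $D_n^0G=\mathbb E_n(\tau_nW_nG_N)$, inequality (8) gives
$$\|(D^0_nG)\|_{\rm rad}^2\le\beta^2\,\mathbb E\Big[\sum_n\tau_n^2W_n^2\|G_N\|^2\Big]\le\beta^2\|G_N\|_2^2 .$$

The $D_n^1G$ are martingale differences. Their sum is $G_N-G_0-Z$, where
$$Z=\sum_n\mathbb E_{n-1}\big((W_n-W_{n-1})G_N\big).$$
For scalar $\phi\ge0$, Doob's maximal inequality gives
$$\mathbb E(\phi\|Z\|)\le\mathbb E\Big[\sum_n(\mathbb E_{n-1}\phi)(W_n-W_{n-1})\|G_N\|\Big]\le\mathbb E\big[\max_n(\mathbb E_n\phi)\,\|G_N\|\big]\le2\|\phi\|_2\|G_N\|_2 .$$
So $\|Z\|_2\le2\|G_N\|_2$ and $\|\sum D_n^1G\|_2\le4\|G_N\|_2$. Now apply (7). ∎

### 5.2. Nodes

We use the classical transfer-function formalism of systems theory. A *node* is a scalar $3\times3$ matrix
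$$U=\begin{pmatrix}A&b\\c^{T}&0\end{pmatrix},\qquad A\in M_2(\mathbb C),\quad b,c\in\mathbb C^2,$$
that is a contraction for the Euclidean norm $|\cdot|$. For $x_1,x_2\in B(X)$ of norm at most $1/2$, put $x=\operatorname{diag}(x_1,x_2)$ and
$$\Phi_U(x_1,x_2)=c^Tx(I-Ax)^{-1}b\in B(X).$$
The inverse exists because $A$ has norm at most $\sqrt2$ on $X\oplus_2X$.

**Lemma 6.** Let $a_j=\varphi_{\lambda_j}(x_j)$, with $\lambda_j\in\mathbb D$ and $\|x_j\|\le1/2$. Let $a$ be either the product $a_2a_1$ or a convex combination $t_1a_1+t_2a_2$. Let $\nu\in\mathbb D$ be the same expression in $\lambda_1,\lambda_2$. Then there is a node $U$ with
$$a-\nu=\Phi_U(x_1,x_2)(1-\bar\nu a).$$

*Proof.* On $\mathbb C^3$, with coordinates $(w_1,w_2,u)$, define linear forms $u_1,u_2,w$ as follows.

* For the product, $u_1=u$, $u_2=w_1$, $w=w_2$.
* For the convex combination, $u_j=\sqrt{t_j}\,u$ and $w=\sqrt{t_1}\,w_1+\sqrt{t_2}\,w_2$.

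In both cases $|u_1|^2+|u_2|^2+|w|^2\le|w_1|^2+|w_2|^2+|u|^2$. Set
$$f_j=\frac{u_j-\bar\lambda_jw_j}{\sqrt{1-|\lambda_j|^2}},\quad g_j=\frac{w_j-\lambda_ju_j}{\sqrt{1-|\lambda_j|^2}},\quad f=\frac{u-\bar\nu w}{\sqrt{1-|\nu|^2}},\quad g=\frac{w-\nu u}{\sqrt{1-|\nu|^2}}.$$
Then $|f_j|^2-|g_j|^2=|u_j|^2-|w_j|^2$ and $|f|^2-|g|^2=|u|^2-|w|^2$. Hence
$$|f_1|^2+|f_2|^2+|g|^2\le|g_1|^2+|g_2|^2+|f|^2 .$$

If $g_1=g_2=f=0$, all six forms vanish, and so $(w_1,w_2,u)=0$. Thus $(g_1,g_2,f)$ is a coordinate system on $\mathbb C^3$, and
$$(f_1,f_2,g)^T=U(g_1,g_2,f)^T$$
for a contraction $U$. If $g_1=g_2=0$, then $w_j=\lambda_ju_j$, so $w=\nu u$ and $g=0$. Hence $U_{33}=0$, and $U$ is a node.

These linear identities remain valid for vectors in $X$. Given $u\in X$, choose $w_1,w_2$ so that $w_j=a_ju_j$. Then $w=au$. Since $a_j-\lambda_j=x_j(1-\bar\lambda_ja_j)$, we have $g_j=x_jf_j$. Solving for $f_1,f_2$ gives $g=\Phi_U(x_1,x_2)f$, which is the claim. ∎

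The next lemma turns a node into one step of a process of the kind in Lemma 5. The pairing $\langle\cdot,\cdot\rangle$ of $X$ with $X^*$ is bilinear.

**Lemma 7.** Let $U$ be a node with $\|U\|<1$ and $b,c\in[0,\infty)^2$. There exist

* an invertible diagonal matrix $S$ and an index $k\in\{1,2\}$,
* numbers $p_j>0$ with $p_1+p_2=1$, and numbers $\rho_j,\sigma_j,\tau_j\ge0$,
* complex numbers $\gamma_{rs}$, for $r,s\in\{0,1\}$, with $|\gamma_{rs}|\le900$,

such that $\tilde A=S^{-1}AS$, $\tilde b=S^{-1}b$ and $\tilde c=Sc$ have the following properties.

(i) $\tilde c_j=\sqrt{p_j}\,\rho_j$, $\ \tilde b_j=\sqrt{p_j}\,\sigma_j$, $\ \rho_j^2+\tau_j^2\le1$, and $\sigma_j^2+\tau_j^2\le1$.

(ii) For all $G_1,G_2\in X$ and $H_1,H_2\in X^*$,
$$\sum_{i,j}\tilde A_{ij}\sqrt{p_ip_j}\,\langle G_j,H_i\rangle=p_k\sum_{r,s}\gamma_{rs}\langle D^sG,D^rH\rangle .$$
Here $D^0G=\tau_kG_k$ and $D^1G=G_k-p_1G_1-p_2G_2$, and likewise for $H$.

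*Proof.* Put $m=(b+c)/2$ and
$$L=1-|m|^2=\tfrac12(1-|b|^2)+\tfrac12(1-|c|^2)+|c-m|^2>0.\tag{9}$$
Choose $t_j\in[-1,1]$ with $c_j=m_j(1+t_j)$ and $b_j=m_j(1-t_j)$. Define
$$S=\operatorname{diag}(e^{-t_1},e^{-t_2}),\qquad p_j=m_j^2+\frac L2,\qquad\tau_j=\sqrt{\frac L{2p_j}} .$$
Since $(1+t)e^{-t}\le1$, we have $0\le\tilde b_j,\tilde c_j\le m_j$. So (i) holds with $\rho_j=\tilde c_j/\sqrt{p_j}$ and $\sigma_j=\tilde b_j/\sqrt{p_j}$.

For (ii), let $Q_c(\xi)=(|\xi|^2-|c^T\xi|^2)^{1/2}$, and define $Q_b$ in the same way. Both are norms on $\mathbb C^2$ dominated by $|\cdot|$. We claim that
$$|\zeta^TA\xi|\le Q_b(\zeta)\,Q_c(\xi).\tag{10}$$
Indeed, since $U$ is a contraction,
$$|\zeta^TA\xi+s\,\zeta^Tb+t\,c^T\xi|\le\tfrac12\big(|\xi|^2+|s|^2+|\zeta|^2+|t|^2\big)\qquad(s,t\in\mathbb C).$$
Choose $|s|=|\zeta^Tb|$ and $|t|=|c^T\xi|$, with phases that align the three terms. This gives $|\zeta^TA\xi|\le\frac12(Q_b(\zeta)^2+Q_c(\xi)^2)$. Rescaling $\xi$ and $\zeta$ yields (10).

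Let $q=(\sqrt{p_1},\sqrt{p_2})^T$. We have $\|S\|\le3$, $|q-m|\le\sqrt L$ and $|c-m|\le\sqrt L$. Also $|Sm-m|\le2|c-m|$, because $|e^{-t}-1|\le2|t|$ on $[-1,1]$. By (9), $Q_c(c)\le\sqrt{2L}$. Hence
$$Q_c(Sq)\le Q_c(c)+|S(q-m)|+|Sm-m|+|m-c|\le8\sqrt L .$$

Choose $\{k,l\}=\{1,2\}$ with $p_k\le p_l$. With $e_1,e_2$ the standard basis, put
$$\xi^0=\frac q{\tau_k},\qquad \xi^1=-\frac{e_l}{\sqrt{p_l}}=\frac{\sqrt{p_k}\,e_k-q}{p_l}.$$
Since $L=2p_k\tau_k^2\le2p_k$ and $p_l\ge1/2$,
$$Q_c(S\xi^0)\le8\sqrt{2p_k},\qquad Q_c(S\xi^1)\le2\big(3\sqrt{p_k}+8\sqrt L\big).$$
Both bounds are at most $30\sqrt{p_k}$. Exchanging $b$ with $c$ replaces $S$ by $S^{-1}$, so also $Q_b(S^{-1}\xi^r)\le30\sqrt{p_k}$.

By (10), the numbers $\gamma_{rs}=(\xi^r)^T\tilde A\xi^s/p_k$ have modulus at most $900$. Finally,
$$\sqrt{p_j}\,G_j=\xi^0_j\,D^0G+\xi^1_j\,D^1G\qquad(j=1,2),$$
and likewise for $H$. Substituting gives (ii). ∎

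### 5.3. Iterating nodes

Put $C=45000\beta^2$. Fix $0<\varepsilon\le1/(2C)$ and let $\varepsilon'=\varepsilon/(1-C\varepsilon)$. Define
$$K_0=\{x\in B(X):\|x\|\le\varepsilon\},\qquad K_{n+1}=\{\Phi_U(x_1,x_2):U\text{ a node},\ x_1,x_2\in K_n\}.$$

**Proposition 8.** Every $K_N$ is well defined, and its elements have norm at most $\varepsilon'$.

*Proof.* We use induction on $N$, the case $N=0$ being clear. If the claim holds below $N$, then $K_N$ is well defined. Let $y\in K_N$.

*Step 1: a tree of nodes.* Each $K_n$ is invariant under unimodular scalars, as one sees by multiplying the last row of $U$. For diagonal unitary $2\times2$ matrices $V,V'$,
$$(V'c)^Tx(I-Ax)^{-1}Vb=c^Tx'(I-A'x')^{-1}b,\qquad x'=V'xV,\quad A'=V^{-1}AV'^{-1}.$$
So we need only use nodes with $b,c\in[0,\infty)^2$.

We obtain operators $y_v\in K_{N-|v|}$, indexed by the words $v$ in $\{1,2\}$ of length $|v|\le N$, with
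$$y_\emptyset=y,\qquad y_v=\Phi_{U_v}(y_{v1},y_{v2})\quad(|v|<N).$$
Replace each $U_v$ by $tU_v$, keep the leaves fixed, and let $t\uparrow1$. By continuity, we may assume $\|U_v\|<1$ for all $v$.

Apply Lemma 7 at each $v$ with $|v|<N$. Write $\tilde A^v,\tilde b^v,\tilde c^v$ and $p_{vj},\rho_{vj},\sigma_{vj},\tau_{vj}$ for the resulting data. Since $S$ commutes with diagonal operator matrices, replacing $(A,b,c)$ by $(\tilde A,\tilde b,\tilde c)$ does not change $\Phi_U$.

*Step 2: a telescoping identity.* Fix $u\in X$. Starting from $f_\emptyset=u$, define
$$(f_{v1},f_{v2})^T=\big(I-\tilde A^v\operatorname{diag}(y_{v1},y_{v2})\big)^{-1}\tilde b^vf_v ,$$
and put $g_v=y_vf_v$ for every $v$. Then
$$f_{vi}=\tilde b^v_if_v+\sum_j\tilde A^v_{ij}g_{vj},\qquad g_v=\sum_j\tilde c_j^vg_{vj}.$$
Choose arbitrary $h_w\in X^*$ for $|w|=N$, and define $h_v=\sum_i\tilde b_i^vh_{vi}$ for shorter words. Summing $\sum_i\langle f_{vi},h_{vi}\rangle-\langle f_v,h_v\rangle$ over $|v|<N$ gives
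$$\sum_{|w|=N}\langle f_w,h_w\rangle=\langle u,h_\emptyset\rangle+\Lambda,\qquad\Lambda=\sum_{|v|<N}\sum_{i,j}\tilde A^v_{ij}\langle g_{vj},h_{vi}\rangle.\tag{11}$$
Write $\|f\|=(\sum_{|w|=N}\|f_w\|^2)^{1/2}$, and likewise $\|g\|$ and $\|h\|$. The leaves lie in $K_0$, so $\|g\|\le\varepsilon\|f\|$.

*Step 3: estimating $\Lambda$.* Give $\Omega=\{1,2\}^N$ its natural filtration and the probability measure with transition probabilities $p_{vj}$. Let $P(v)$ be the probability of the atom determined by $v$. On this atom, with $n=|v|$, set
$$G_n=\frac{g_v}{\sqrt{P(v)}},\qquad H_n=\frac{h_v}{\sqrt{P(v)}},$$
and, if $n\ge1$, set $(\rho_n,\sigma_n,\tau_n)$ equal to the values attached to $v$. By Lemma 7(i),
$$G_{n-1}=\mathbb E_{n-1}(\rho_nG_n),\qquad H_{n-1}=\mathbb E_{n-1}(\sigma_nH_n).$$
Also $\|G_N\|_2=\|g\|$ and $\|H_N\|_2=\|h\|$. Lemma 5 applies to both processes. In particular, $\|g_\emptyset\|\le\|g\|$ and $\|h_\emptyset\|\le\|h\|$.

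By Lemma 7(ii),
$$\Lambda=\sum_{r,s\in\{0,1\}}\ \sum_{n=1}^N\mathbb E\big[\gamma^{rs}_n\langle D_n^sG,D_n^rH\rangle\big].$$
Here, for $|v|=n-1$, the function $\gamma_n^{rs}$ equals the coefficient $\gamma_{rs}$ of $U_v$ on the distinguished child $vk$, and equals zero on the other child.

By orthogonality of the signs, the inner sum equals
$$\mathbb E\,\mathbb E_\theta\Big\langle\sum_n\theta_n\gamma_n^{rs}D_n^sG,\ \sum_n\theta_nD_n^rH\Big\rangle .$$
Kahane's contraction principle, applied at each point of $\Omega$, removes the complex factors $\gamma_n^{rs}$ at a cost of $2\cdot900$. By Cauchy–Schwarz and Lemma 5,
$$|\Lambda|\le1800\,(5\beta)^2\|g\|\|h\|\le C\varepsilon\|f\|\|h\|.$$

*Step 4: conclusion.* Taking the supremum over $\|h\|\le1$ in (11) gives $\|f\|\le\|u\|+C\varepsilon\|f\|$. Hence
$$\|yu\|=\|g_\emptyset\|\le\|g\|\le\varepsilon\|f\|\le\varepsilon'\|u\|.\qquad∎$$

The node with $A=0$ and $b=c=e_1$ shows that $K_n\subset K_{n+1}$. So $K=\bigcup_nK_n$ is closed under every $\Phi_U$. It is invariant under unimodular scalars, and it lies between the balls of radii $\varepsilon$ and $\varepsilon'\le1/10$. Define $\mathfrak B$ as in Lemma 2.

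Let $a$ be a product or a convex combination of two elements of $\mathfrak B$. By Lemma 6, $a-\nu=y(1-\bar\nu a)$ for some $y\in K$ and $\nu\in\mathbb D$. That is, $a=\varphi_\nu(y)\in\mathfrak B$.

Lemma 2 now gives the required norm. Since $\varepsilon'/\varepsilon\to1$ as $\varepsilon\to0$, we can also arrange $\Psi\le2+\eta$. The constants of equivalence of the two norms depend only on $\beta$ and $\varepsilon$.

## 6. Theorem B: the UMD property is necessary

Let $\mathcal U$ be the closed unit ball of an equivalent unital algebra norm on $B(X)$ satisfying $(\mathrm{vN}_1)$. Approximating $\varphi_\lambda$ by its Taylor polynomials shows that $\varphi_\lambda(\mathcal U)\subset\mathcal U$.

We may assume $\dim X\ge3$ and write $X=\mathbb C\oplus Y\oplus\mathbb C$, up to isomorphism. It suffices to show that $Y$ is UMD. For $h\in Y^*$, $g\in Y$ and $s\in\mathbb C$, let
$$T(h,g,s)=\begin{pmatrix}0&h&s\\0&0&g\\0&0&0\end{pmatrix}.$$
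These operators form an algebra $\mathcal N$ in which all triple products vanish, and $T(h,g,s)^2=T(0,0,\langle g,h\rangle)$.

*Step 1: a strengthened convexity property.* Let $x\pm y\in\mathcal U\cap\mathcal N$ and $t=\pm1/2$. For $z\in\mathcal N$ we have $\varphi_{-t}(z)=-t+(1-t^2)(z+tz^2)$. Therefore
$$\tfrac12\varphi_{-t}(x+y)+\tfrac12\varphi_{-t}(x-y)=\varphi_{-t}(x+ty^2).$$
The left side lies in $\mathcal U$. Applying $\varphi_t$ gives
$$x\pm\tfrac12y^2\in\mathcal U.\tag{12}$$

*Step 2: an $L^\infty$–$L^1$ estimate.* Let $(g_n)_{n=0}^N$ and $(h_n)_{n=0}^N$ be dyadic martingales in $Y$ and $Y^*$, with differences $dg_n$ and $dh_n$. Let $\theta_n$ be fixed signs. There is $\delta_0>0$, depending only on the norm, such that $T(h_N,g_N,0)$ takes values in $\mathcal U$ whenever $\|g_N\|_\infty,\|h_N\|_\infty\le\delta_0$.

In that case, backward induction using (12) shows that
$$T\Big(h_n,\ g_n,\ \tfrac12\,\mathbb E_n\sum_{k>n}\theta_k\langle dg_k,dh_k\rangle\Big)$$
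takes values in $\mathcal U$ for every $n$. For $n=0$, the last entry is $\frac12\mathbb E\langle\sum_k\theta_kdg_k,h_N\rangle$. Since $\mathcal U$ is bounded, taking the supremum over $h_N$ and rescaling gives
$$\mathbb E\Big\|\sum_k\theta_kdg_k\Big\|\le C_1\|g_N\|_\infty\tag{13}$$
for all dyadic martingales in $Y$. The constant $C_1\ge1$ does not depend on $N$ or on the signs.

*Step 3: extrapolation.* We use Burkholder's good-$\lambda$ method. Assume $g_0=0$. Put $G_n=\sum_{k\le n}\theta_kdg_k$, $g^*=\max_n\|g_n\|$ and $G^*=\max_n\|G_n\|$. Let $\delta=1/(64C_1)$ and $t>0$. With $dg_{N+1}=0$ and $\min\emptyset=\infty$, define
$$\mu=\min\{n:\|G_n\|>t\},\qquad\nu=\min\{n:\|G_n\|>2t\},$$
$$\sigma=\min\{n:\|g_n\|>\delta t\ \text{ or }\ \|dg_{n+1}\|>2\delta t\}.$$
These are stopping times, because for a dyadic martingale $\|dg_{n+1}\|$ is known at time $n$. Let
$$\tilde g=\sum_{\mu<n\le\min(\nu,\sigma,N)}dg_n,\qquad\tilde G=\sum_{\mu<n\le\min(\nu,\sigma,N)}\theta_ndg_n .$$
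The definition of $\sigma$ gives $\|\tilde g\|_\infty\le4\delta t$. Both sums vanish outside $\{\mu<\infty\}=\{G^*>t\}$. For each $n$, apply (13) on each level-$n$ atom contained in $\{\mu=n\}$. Summing gives
$$\mathbb E\|\tilde G\|\le4C_1\delta t\,\mathbb P(G^*>t).$$

On the event $\{G^*>2t,\ g^*\le\delta t\}$ we have $\sigma=\infty$ and $\|G_\mu\|\le t+2\delta t$. So $\|\tilde G\|=\|G_\nu-G_\mu\|\ge t/2$ there. By Markov's inequality,
$$\mathbb P(G^*>2t)\le\tfrac18\mathbb P(G^*>t)+\mathbb P(g^*>\delta t).$$
Integrating against $2t\,dt$ gives $\frac18\|G^*\|_2^2\le\delta^{-2}\|g^*\|_2^2$. Doob's inequality now yields (7) for dyadic martingales in $Y$. Hence $Y$, and therefore $X$, is UMD. This proves Theorem B. ∎

## 7. Proof of Corollary C

(1) Theorem B gives the norm on $B(\ell^p)$, and $(\mathrm{vN}_1)$ passes to unital subalgebras. Let $S$ be the right shift, and let $q=\min(p,p/(p-1))<2$. As in [BHSVW, Theorem 4.3], test $R_N(S)$ on its first column if $p<2$, and on its $N$th row if $p>2$. This gives
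$$\|R_N(S)\|\ge\Big(\sum_{n=1}^Nn^q\Big)^{1/q}\ge\tfrac12N^{1+1/q}.$$
All powers of $S$ have norm one. By Lemma 1, an isomorphic embedding $\pi$ of either algebra into $B(H)$ would satisfy
$$\|\pi\|^2\|\pi^{-1}\|\ge\tfrac14N^{1/q-1/2}\tag{14}$$
for every power of two $N$. This is impossible.

(2) Choose $p\in(1,2)$ with $1/p-1/2=\gamma$. The cyclic shift on $\ell^p_k$ has $k$ distinct eigenvalues, so it generates an algebra isomorphic to $\mathbb C^k$. Take a power of two $N$ with $k/4<N\le k/2$. Then $\deg R_N<k$, so the proof of (14) applies to this algebra with its operator norm, with $q=p$.

A single constant $\beta$ works for all the spaces $\ell^p_k$ and their duals. So the norms of Section 5 are equivalent to the operator norms with constants independent of $k$. Restricting them to $\mathbb C^k$ proves the claim. ∎
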